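\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\epsilon}
\newcommand{\sd}{\,\triangle\,}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Capa}{cap}

\title{The Optimal Caffarelli Alternative in Measure for the Nondivergence Form Elliptic Obstacle Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract} \noindent
We determine how large the zero set in a nondivergence form obstacle problem must be at one scale in order to be close to a half-space at all sufficiently small scales. The threshold is linear in the mean oscillation of the coefficients, down to a universal modulus which is $|\log r|^{-(n-1)/(n-3)}$ when $n\ge4$. In these dimensions our threshold is optimal, up to a constant factor, for every modulus of oscillation. In every dimension, a density $\eps$ above the threshold at radius $t$ gives a density within $\eps$ of $1/2$ below radius $c\eps^3t$, and the exponent $3$ is optimal. The coefficients need only be measurable, and their oscillation is measured at one point.
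\end{abstract}

\section{Introduction}

Let $n\ge2$, and let $w\in W^{2,n}_{loc}(B_1)$ be a nonnegative function with
\begin{equation}\label{prob}
a^{ij}D_{ij}w=\chi_{\{w>0\}}\ \ \text{a.e. in }B_1,\qquad 0\in\partial\{w>0\}.
\end{equation}
Here $a=(a^{ij})$ is a measurable symmetric matrix, and for some $\lambda\in(0,1]$,
\begin{equation}\label{ell}
\lambda I\le a\le\lambda^{-1}I .
\end{equation}
(A right hand side $f\chi_{\{w>0\}}$, with $f$ between positive constants, is covered by dividing by $f$.) Our subject is the density of the zero set $\Lambda(w):=\{w=0\}$,
$$\theta(r):=\frac{|\Lambda(w)\cap B_r|}{|B_r|}.$$

For the Laplacian, Caffarelli \cite{C1,C2} proved that the zero set is either thin at every small scale or bounded by a smooth surface near the origin. Blank \cite{B} recast this alternative in terms of measure, and Blank and Teka \cite[Theorem 6.5]{BT} extended it to Equation \eqref{prob} with $a\in\text{VMO}$. They showed that for each $\eps\in(0,1/8)$ there are $r_0$ and $\tau$, independent of $w$, such that if $\theta(t)\ge\eps$ for one $t\le r_0$, then $\theta(r)\ge\frac12-\eps$ for all $r\le\tau t$. Blank and Hao \cite{BH} treated divergence form operators. In both \cite{BT} and \cite{BH} the coefficients enter through a compactness argument, which gives no estimate of $r_0$ or $\tau$. Rates are known for more regular data. Monneau \cite{M} has pointwise estimates under Dini type conditions. For operators independent of $x$, Colombo, Spolaor, and Velichkov \cite{CSV1} and Savin and Yu \cite{SY} prove logarithmic convergence to the blowup at singular points, and Figalli and Serra \cite[Proposition 2.13]{FS} prove power decay of $\theta$ at singular points of frequency larger than two.

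We find the sizes of $r_0$ and $\tau$, and we remove the VMO assumption. Our estimates involve the coefficients only through $\lambda$ and
$$\omega(r):=\min_A\Big(\frac1{|B_r|}\int_{B_r}|a-A|^n\Big)^{1/n},$$
where $A$ runs over the constant symmetric matrices satisfying \eqref{ell}. If $a$ has VMO-modulus $\eta$, then $\omega\le C\eta$ by the John--Nirenberg inequality. Fix any $\alpha\in(0,1)$ if $n=2$, put $\alpha=0$ if $n\ge3$, and for $0<s\le1$ set
$$
\gamma(s):=\begin{cases}\alpha&\text{if }n=2,\\ c_0/(1+|\log s|)&\text{if }n=3,\\ s^{(n-3)/(n-1)}&\text{if }n\ge4.\end{cases}
$$
The constant $c_0\in(0,1]$ depends only on $\lambda$ and is chosen in the proof. We call a function $\sigma:(0,1]\to(0,1]$ \emph{admissible} if it is locally Lipschitz and
\begin{equation}\label{adm}
\sigma(1)=1,\qquad 0\le r\sigma'(r)\le\sigma(r)\,\gamma(\sigma(r))\ \ \text{a.e.}
\end{equation}

\begin{theorem}[Caffarelli's Alternative in Measure (Optimal Form)]\label{main}
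Assume \eqref{prob} and \eqref{ell}, and let $\sigma\ge\min\{\omega,1\}$ be admissible. There is a constant $C=C(n,\lambda,\alpha)$ such that if
$$\theta(t)\ge\eps\ge C\sigma(t)\quad\text{for some }t\le1,$$
then
$$\big|\theta(r)-\tfrac12\big|\le\eps\quad\text{for all }r\le\eps^3t/C .$$
\end{theorem}

The smallest admissible function is
$$
\ell(r)=\begin{cases}r^\alpha&\text{if }n=2,\\ \exp\big(1-\sqrt{1+2c_0|\log r|}\,\big)&\text{if }n=3,\\ \big(1+\frac{n-3}{n-1}|\log r|\big)^{-(n-1)/(n-3)}&\text{if }n\ge4.\end{cases}
$$
If $\omega\le\delta\le1$ on $(0,R]$, then we may take $\sigma(r)=\max\{\delta,\ell(r/R)\}$ for $r\le R$, and $\sigma=1$ elsewhere. So the theorem of Blank and Teka holds with
$$\tau=c\eps^3\quad\text{and any $r_0$ such that}\quad \eta(\sqrt{r_0})+\ell(\sqrt{r_0})\le c\eps .$$
Theorem \ref{main} follows from a description of the zero set at all scales in terms of one transition radius.

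\begin{theorem}[Density at All Scales]\label{profile}
Assume \eqref{prob} and \eqref{ell}, and let $\sigma\ge\min\{\omega,1\}$ be admissible. There is a $\rho\in[0,1]$ such that
\begin{equation}\label{thin}
\theta(r)\le C\big(\sigma(r)+\sqrt{\rho/r}\,\big)\quad\text{for all }r\in(0,1].
\end{equation}
If $\rho>0$, then for each $r\in(0,1]$ there is a half-space $\Sigma_r$ with $0\in\partial\Sigma_r$ and
\begin{equation}\label{flat}
\frac{|(\Lambda(w)\sd\Sigma_r)\cap B_r|}{|B_r|}\le C\big(\sigma(r)+r/\rho\big).
\end{equation}
The constant $C$ depends only on $n$, $\lambda$, and $\alpha$.
\end{theorem}

Our last theorem shows in what sense these results are optimal.

\begin{theorem}[Counter-Examples]\label{sharp}
There is a $c=c(n)>0$ for which Equation \eqref{prob} has the following solutions, each with $a=I/f$ for a function $\frac12\le f\le2$.
\begin{itemize}
\item[a.] For every admissible $\sigma$ there are two solutions with $|a(x)-I|\le\sigma(|x|)$. One has $c\sigma(r)\le\theta(r)\le\frac14$ for all $r$, and the other has $\frac14\le\theta(r)\le\frac12-c\sigma(r)$ for all $r$.
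\item[b.] Let $n\ge4$, and let $\omega_0:(0,1]\to[0,1]$ be any nondecreasing function, possibly zero. There are a solution with $|a(x)-I|\le\omega_0(|x|)$ and an admissible $\sigma\ge\omega_0$ such that $c\sigma(r)\le\theta(r)\le\frac14$ for all $r$. The same holds for $n=3$ if $c_0$ is replaced by a large constant.
\item[c.] For every $\rho\in(0,1]$ there is a solution with $a=I$ for which $\theta(r)$ is comparable to $\sqrt{\rho/r}$ when $r\ge\rho$, and $\frac12-\theta(r)$ is comparable to $r/\rho$ when $r\le\rho$.
\end{itemize}
\end{theorem}

By (a), the linear dependence on the oscillation cannot be improved in any dimension. By (c) with $\rho=C\eps^2t$, neither can the exponent $3$. By (b), when $n\ge4$ the least admissible majorant of a given modulus is the optimal threshold for that modulus, up to a constant factor. We do not find the best $c_0$ when $n=3$, and we do not treat the endpoint $\alpha=1$ when $n=2$.

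The reason for \eqref{adm} is the following. Where the zero set is thin, $w$ is close to a quadratic polynomial, which may have a small negative eigenvalue $-\mu$. When $\mu$ dominates the error, the density is comparable to $\mu$ times the capacity of a certain box, and for $n\ge4$ this is at least $c\mu^{(n-1)/2}$. Each halving of the radius lowers $\mu$ by a multiple of the density, while the coefficients can raise it by at most $C\omega$. The two effects balance when $\theta$ is comparable to $\omega$.

Several of our tools come from earlier work. Andersson, Lindgren, and Shahgholian \cite{ALS} related the density to the change, from scale to scale, of a projection onto harmonic quadratics. The two linearizations at a polynomial, one harmonic and one a thin obstacle problem, are found in \cite{FS} and \cite{SY}. The exact square root in \eqref{thin} relies on the epiperimetric inequality of \cite{CSV2}.

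Section 2 collects notation and known results. In Section 3 we prove a linear measure stability theorem for measurable coefficients, and we use it to replace $w$ by a sequence of solutions for the Laplacian. Section 4 contains the capacity estimates. Theorems \ref{main} and \ref{profile} are proved in Section 5, and the examples are constructed in Section 6.

\section{Notation, Conventions, and Background}

Constants $C$ and $c$ are \emph{universal}, meaning that they depend only on $n$, $\lambda$, and $\alpha$, unless we say otherwise. We write $X\approx Y$ for $cY\le X\le CY$, and $x=(x',x_n)$. We also use:
$$
\begin{array}{ll}
\|\cdot\|,\ \langle\cdot,\cdot\rangle&\text{the norm and inner product of }L^2(B_1)\\
Su(x)&\text{the rescaling }4u(x/2)\\
\cQ&\text{the harmonic homogeneous quadratic polynomials}\\
\cP&\text{the homogeneous quadratic polynomials with }\Delta p=1\\
\cP^+&\text{the nonnegative elements of }\cP\\
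\cH&\text{the functions }H_\nu(x)=\frac12(x\cdot\nu)_+^2\text{ with }|\nu|=1\\
\Pi&\text{the orthogonal projection of }L^2(B_1)\text{ onto }\cQ.
\end{array}
$$
Distances between functions are taken in $\|\cdot\|$. For a function $u$ on $B_4$ we set
\begin{gather*}
p(u):=\frac{|x|^2}{2n}+\Pi u\in\cP,\qquad h(u):=\|u-p(u)\|_{L^1(B_4)},\\
\mu(u):=\dist(p(u),\cP^+),\qquad d(u):=\dist(u,\cH).
\end{gather*}
We call $h(u)$ the \emph{excess}. The maps $p$, $h$, and $\mu$ are Lipschitz on $L^1(B_4)$. Since $S$ fixes each element of $\cP$,
\begin{equation}\label{Sh}
\|Su-u\|_{L^1(B_4)}\le Ch(u).
\end{equation}

The Harnack inequality and the Aleksandrov--Bakelman--Pucci (ABP) estimate give quadratic growth and nondegeneracy for measurable coefficients (see \cite[Section 4]{BT}). That is, solutions of \eqref{prob} satisfy
\begin{equation}\label{growth}
cr^2\le\sup_{B_r}w\le Cr^2\quad\text{for }r\le1/2 .
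\end{equation}

A \emph{model solution} is a nonnegative solution of $\Delta u=\chi_{\{u>0\}}$. The following facts are in \cite{C1,C2,PSU}.

\begin{theorem}[Model Solutions]\label{model}
Let $u$ be a model solution.
\begin{itemize}
\item[a.] Suppose that $u$ is defined in $B_r(x)$. If $u(x)=0$, then $|D^2u|\le C$ in $B_{r/2}(x)$. If $u(x)>0$, then $\sup_{B_r(x)}u\ge r^2/2n$. Locally uniform limits of model solutions are model solutions.
\item[b.] If $u$ is defined on $\R^n$ and is bounded by a multiple of $|x|^2$, then it is convex.
\item[c.] If $0\in\partial\{u>0\}$ and $|\Lambda(u)\cap B_r|\ge\eps|B_r|$ for all $r\le1$, then near $0$ the set $\Lambda(u)$ is the region on one side of a $C^1$ graph. The size of the neighborhood and the modulus of continuity of the normal depend only on $n$ and $\eps$.
\end{itemize}
\end{theorem}

For two model solutions Kato's inequality gives $\Delta|u-\tilde u|\ge\chi_{\Lambda(u)\sd\Lambda(\tilde u)}$. So $|u-\tilde u|$ is subharmonic, and for $r<R$,
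\begin{equation}\label{kato}
\|u-\tilde u\|_{L^\infty(B_r)}+|(\Lambda(u)\sd\Lambda(\tilde u))\cap B_r|\le C(r,R)\|u-\tilde u\|_{L^1(B_R)} .
\end{equation}

A \emph{thin solution} is a continuous superharmonic function $V$ which is nonnegative on $\{x_n=0\}$ and harmonic outside $\{x_n=0,\ V=0\}$. Its odd part in $x_n$ is harmonic, and its even part solves the usual thin obstacle problem. The function $|V|$ is subharmonic, and bounded families of thin solutions are compact under locally uniform convergence. For parts (a) and (b) below see \cite{ACS}, \cite[Chapter 9]{PSU}, and \cite{CSV2}. Part (c) is \cite[Theorem 1]{CSV2}.

\begin{theorem}[Thin Solutions]\label{thinfacts}
Let $V\not\equiv0$ be a thin solution.
\begin{itemize}
\item[a.] The frequency $\mathcal N(r):=r\int_{B_r}|\nabla V|^2\big/\int_{\partial B_r}V^2$ is nondecreasing. It is the derivative of $\frac12\log\big(r^{1-n}\int_{\partial B_r}V^2\big)$ with respect to $\log r$, and it is constant only if $V$ is homogeneous. The limit $\mathcal N(0+)$ is the degree of a nonzero homogeneous thin solution. So is $\mathcal N(\infty)$, if $V$ is entire and this limit is finite.
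\item[b.] No such degree lies in $(3/2,2)$, and when $n=2$ none lies in $(2,3)$. The homogeneous thin solutions of degree $2$ belong to $\cQ$.
\item[c.] Let $\mathcal W(V):=\int_{B_1}|\nabla V|^2-\frac32\int_{\partial B_1}V^2$. If $V$ is even in $x_n$ and defined near $\overline{B_1}$, and $Z$ is the $\frac32$-homogeneous extension of $V|_{\partial B_1}$, then $\mathcal W(V)\le\frac{2n+2}{2n+3}\mathcal W(Z)$.
\end{itemize}
\end{theorem}

\begin{corollary}[Three Balls]\label{three}
Every thin solution in $B_{3/2}$ satisfies
$$\tfrac12\|SV\|^2-\tfrac14\|S^2V\|^2\le2^{-1/2}\big(\|V\|^2-\tfrac12\|SV\|^2\big).$$
\end{corollary}

\begin{proof}
By orthogonality we may treat the even and odd parts separately. Let $V_r(x):=r^{-3/2}V(rx)$ and $F(r):=\int_{\partial B_1}V_r^2$. If $V$ is even, then $rF'=2\mathcal W(V_r)$. Weiss's identity (see \cite[Section 2]{CSV2}) and part (c) give
$$r\frac{d}{dr}\mathcal W(V_r)\ge(n+1)\big(\mathcal W(Z_r)-\mathcal W(V_r)\big)\ge\tfrac12\mathcal W(V_r),$$
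where $Z_r$ is the homogeneous extension of the trace of $V_r$. So $r^{1/2}F'(r)$ is nondecreasing. The same is true if $V$ is harmonic, since then $F=\sum_mc_mr^{2m-3}$ with $c_m\ge0$. It follows that $F(r/2)-F(r/4)\le2^{-1/2}(F(r)-F(r/2))$. Multiply by $r^{n+2}$ and integrate over $(0,1)$.
\end{proof}

\section{Linear Measure Stability}

The measure stability theorem of \cite{BT} has an unspecified modulus. Linear bounds are known for the Laplacian with a perturbed right hand side \cite{B,BL}. We need a linear bound for measurable coefficients, where no estimate of $D^2w$ in $L^1$ is available. The use of a weak type estimate for the adjoint equation in the last step follows an idea of Dong and Kim \cite{DK}.

\begin{theorem}[Linear Measure Stability]\label{stab}
Let $b$ be measurable and symmetric, with $\lambda^2I\le b\le\lambda^{-2}I$ and $\|b-I\|_{L^n(B_8)}\le\delta$. Let $W\in W^{2,n}(B_8)$ satisfy $0\le W\le M$ and $b^{ij}D_{ij}W=\chi_{\{W>0\}}$. Then there is a model solution $u$ in $B_4$ with
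$$\|W-u\|_{L^\infty(B_4)}+|(\Lambda(W)\sd\Lambda(u))\cap B_4|\le C(n,\lambda,M)\,\delta .$$
\end{theorem}

\begin{proof}
We may assume that $\delta$ is positive and small, since otherwise $u=W$ or $u=0$ will do. Put $\beta:=1-\frac1{2n}$.

\emph{Step 1: Regularity down to scale $\delta$.} Caffarelli's approximation by harmonic functions \cite[Chapter 8]{CC} gives universal $\delta_0,\varrho\in(0,1)$ with this property: if $|V|\le1$ in $B_1$ and $\|b-I\|_{L^n(B_1)}+\|b^{ij}D_{ij}V\|_{L^n(B_1)}\le\delta_0$, then $V$ is within $\varrho^{1+\beta}$ of an affine function in $B_\varrho$. When $B_r(x)\subset B_8$ is rescaled to $B_1$, the $L^n$ norm of $b-I$ becomes at most $\delta/r$. So the usual iteration continues as long as $r\ge2\delta/\delta_0$. It shows that $W$ is within $Cr^{1+\beta}$ of an affine function on $B_r(x)$ for all $x\in B_7$ and $\delta\le r\le1$. The mollification $\widetilde W\ge0$ of $W$ at scale $\delta$ therefore satisfies, in $B_6$,
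$$|W-\widetilde W|\le C\delta^{1+\beta},\qquad|D^2\widetilde W|\le C\delta^{\beta-1},\qquad\|\widetilde W\|_{C^{1,\beta}}\le C .$$

\emph{Step 2: The uniform estimate.} By Fubini's theorem there is an $s\in(5,6)$ with
$$\int_{B_s}|b-I|^n(s-|x|)^{-1/2}\,dx\le C\delta^n .$$
Let $u$ be the model solution in $B_s$ with boundary values $\widetilde W$. Its Laplacian is bounded, so its $C^{1,\beta}(\overline{B_s})$ norm is bounded \cite[Section 8.11]{GT}. With $t:=s-|x|$ we have $|D^2u(x)|\le Ct^{\beta-1}$. This follows from Theorem \ref{model}(a) if $B_{t/4}(x)$ meets $\Lambda(u)$, and from interior estimates for $\Delta u=1$ if it does not. Since $n(\beta-1)=-1/2$, the difference $Z:=W-u$ satisfies
\begin{equation}\label{Zeq}
b^{ij}D_{ij}Z=\chi_{\{W>0\}}-\chi_{\{u>0\}}+E,\qquad\|E\|_{L^n(B_s)}\le C\delta .
\end{equation}
The difference of the characteristic functions is nonnegative where $Z>0$ and nonpositive where $Z<0$. The ABP estimate on these two sets gives $|Z|\le C\delta$.

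\emph{Step 3: The measure estimate.} From now on we use only \eqref{Zeq} in $B_5$ and the bound on $Z$. Since $D^2Z\in L^n(B_5)$, we may mollify $b$ and absorb the error into $E$. So assume that $L:=b^{ij}D_{ij}$ has smooth coefficients, and let $G$ solve $D_{ij}(b^{ij}G)=-1$ in $B_5$ with $G=0$ on $\partial B_5$. Then
\begin{equation}\label{dual}
\int_{B_5}G\,L\varphi=-\int_{B_5}\varphi\quad\text{for all }\varphi\in W^{2,n}(B_5)\text{ vanishing on }\partial B_5 .
\end{equation}
By duality, the maximum principle gives $G\ge0$, and the ABP estimate gives $\|G\|_{L^{n/(n-1)}}\le C$. For any $Y\in W^{2,n}(B_5)$, subtracting the $L$-harmonic function with the same boundary values shows that $\int G\,LY\le C\|Y\|_{L^\infty}$. We take $Y=(Z^2+\eps^2)^{1/2}$, for which $LY\ge(Z/Y)LZ$, and let $\eps\to0$. The result is
\begin{equation}\label{GD}
\int_{(\Lambda(W)\sd\Lambda(u))\cap B_5}G\le C\delta+\int_{B_5} G|E|\le C\delta .
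\end{equation}

It remains to see that $G$ is rarely small. Let $G_0:=(25-|x|^2)/2n$ and $F:=G(I-b)\chi_{B_5}$, so that $\|F\|_{L^1}\le C\delta$. By \eqref{dual},
\begin{equation}\label{dual2}
\int_{B_5}(G-G_0)\Delta\varphi=\int F^{ij}D_{ij}\varphi
\end{equation}
for the same $\varphi$. Hence $G-G_0-TF$ is harmonic in $B_5$, where $TF:=D_{ij}\Delta^{-1}F^{ij}$ is a Calder\'on--Zygmund operator on $\R^n$. Given $x\in B_4$, let $\zeta$ be the standard radial mollifier centered at $x$ and supported in $B_{1/2}(x)$. Taking $\Delta\varphi=\zeta$ in \eqref{dual2} gives $|\int(G-G_0)\zeta|\le C\delta$, and moving $T$ onto $\zeta$ gives $|\int\zeta\,TF|\le C\delta$. By the mean value property $|G-G_0-TF|\le C\delta$ in $B_4$. As $G_0\ge9/2n$ there, the weak type $(1,1)$ inequality yields
$$|\{G<1/n\}\cap B_4|\le|\{|TF|>1/n\}|\le C\delta .$$
Together with \eqref{GD} this proves the theorem.
\end{proof}

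We apply this theorem at every dyadic scale, and we record the outcome in a definition.

\begin{definition}[Chain]\label{chain}
Fix $M\ge1$. A \emph{chain} is a sequence of model solutions $u_k$ in $B_4$, together with weights $\sigma_k\in(0,1]$, such that for all $k\ge0$:
\begin{enumerate}
\item $\sigma_{k+1}\le\sigma_k\le2^{\gamma(\sigma_k)}\sigma_{k+1}$;
\item $\|u_{k+1}-Su_k\|_{L^\infty(B_4)}\le M\sigma_k$;
\item $u_k\le M(|x|^2+\sigma_k)$, and $\sup_{B_r}u_k\ge r^2/M-M\sigma_k$ for $r\le4$;
\item $h(u_0)\le M\sigma_0$.
\end{enumerate}
We write $p_k$, $h_k$, $\mu_k$, $d_k$ for $p(u_k)$, $h(u_k)$, $\mu(u_k)$, $d(u_k)$.
\end{definition}

Constants in statements about chains may depend on $M$, which will be universal in each application. Note that $\sigma_k\le2\sigma_{k+1}$. By \eqref{Sh} and \eqref{kato},
\begin{equation}\label{step}
\|u_{k+1}-u_k\|_{L^1(B_4)}+\|u_{k+1}-u_k\|+\|p_{k+1}-p_k\|+h_{k+1}\le C(h_k+\sigma_k).
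\end{equation}

\begin{corollary}[Reduction to a Chain]\label{reduce}
Let $w$ and $\sigma$ be as in Theorem \ref{profile}. Let $A_k$ attain the minimum defining $\omega(2^{-k})$, and set
$$T_k:=A_k^{1/2},\qquad r_k:=2^{-k}\sqrt\lambda/16,\qquad W_k(x):=r_k^{-2}w(r_kT_kx).$$
There is a chain with weights $\sigma_k=\sigma(2^{-k})$ and universal $M$ such that
$$\|W_k-u_k\|_{L^\infty(B_4)}+|(\Lambda(W_k)\sd\Lambda(u_k))\cap B_4|\le C\sigma_k .$$
\end{corollary}

\begin{proof}
The coefficients for $W_k$ are $T_k^{-1}a(r_kT_kx)T_k^{-1}$, and they are within $C\sigma_k$ of $I$ in $L^n(B_8)$. So \eqref{growth} and Theorem \ref{stab} give $u_k$ and property 3. Properties 1 and 4 follow from \eqref{adm}. Property 2 needs proof only when $\sigma_k$ is small. Comparing both matrices with $a$ on $B_{2^{-k-1}}$ gives $|A_k-A_{k+1}|\le C\sigma_k$, so $|T_k^{-1}T_{k+1}-I|\le C\sigma_k$. Now use the identity $W_{k+1}(x)=4W_k(T_k^{-1}T_{k+1}x/2)$ and the bound $|\nabla u_k|\le C$ in $B_3$.
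\end{proof}

\section{Capacity and the Zero Set}

For a compact set $K$, let $\Capa K$ be the infimum of $\|\varphi\|_{W^{1,2}(\R^n)}^2$ over continuous $\varphi$ with $\varphi\ge1$ on $K$. Capacity is monotone, subadditive, and invariant under rigid motions. We use two standard facts. First, $\Capa([-1,1]^{n-2}\times[-t,t]^2)\to0$ as $t\to0$. Second, for $0<t\le1$,
\begin{equation}\label{tube}
\Capa\big([-1,1]\times[-t,t]^{n-1}\big)\approx\begin{cases}1&\text{if }n=2,\\1/(1+|\log t|)&\text{if }n=3,\\t^{n-3}&\text{if }n\ge4.\end{cases}
\end{equation}

\begin{definition}[The Box of a Polynomial]
Let $p\in\cP$, and choose orthonormal coordinates in which $p=\frac12\sum m_ix_i^2$ with $m_1\le\dots\le m_n$. For $s>0$ set
$$R(p,s):=\Big\{x:\ x_i^2\le\frac{s}{s+m_i^+}\text{ for all }i\Big\},\qquad\kappa(p,s):=\Capa R(p,s).$$
\end{definition}

We have $\dist(p,\cP^+)\approx m_1^-$; for the upper bound compare $p$ with $(p+\frac12m_1^-|x|^2)/(1+nm_1^-)$. Covering a box by translates of a smaller one shows that a fixed dilation changes its capacity by a bounded factor. Since eigenvalues are Lipschitz functions of $p$, it also shows that
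\begin{equation}\label{doub}
\kappa(\tilde p,\tilde s)\le C(K)\,\kappa(p,s)\quad\text{whenever}\quad\tilde s+\|\tilde p-p\|\le Ks .
\end{equation}

\begin{lemma}[Change of the Projection]\label{proj}
There is a radial function $\psi$, with $0\le\psi\le C$ in $B_1$ and $\psi\ge c$ in $B_{1/2}$, such that for every $q\in\cQ$ and every $v$ with bounded Laplacian in $B_2$,
$$\langle Sv-v,q\rangle=-\int_{B_1}\psi\,q\,\Delta v .$$
\end{lemma}

\begin{proof}
Let $F(r):=r^{-2}\int_{\partial B_1}v(rx)q(x)$. Green's identity gives $F'(r)=r^{-n-3}\int_{B_r}q\Delta v$. Also $\langle Sv-v,q\rangle=\int_0^1t^{n+3}(F(t/2)-F(t))\,dt$. So we can take
$$\psi(x)=\int_0^1\int_{t/2}^t(t/r)^{n+3}\chi_{B_r}(x)\,dr\,dt. \qedhere$$
\end{proof}

The variable right hand side in the next lemma is needed only in Section 6.

\begin{lemma}[Measure of the Zero Set]\label{caplem}
There is a universal $K_0$ for which the following holds. Let $u\ge0$ solve $\Delta u=f\chi_{\{u>0\}}$ in $B_4$. Let $p\in\cP$ and $h>0$ satisfy $\|u-p\|_{L^1(B_4)}\le h$ and $|f-1|\le\min\{h,\frac12\}$. Put $\mu:=\dist(p,\cP^+)$.
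\begin{itemize}
\item[a.] We have $|\Lambda(u)\cap B_1|\le Ch$ and $|\Lambda(u)\cap B_1|\le C(\mu+h)\kappa(p,\mu+h)$.
\item[b.] If $\mu\ge K_0h$, then $|\Lambda(u)\cap B_1|\approx\mu\kappa(p,\mu)$.
\item[c.] If in addition $f\equiv1$ and $p=p(u)$, then
$$\|p(Su)-p\|\le C\mu\kappa(p,\mu)\quad\text{and}\quad\mu(Su)\le\mu-c\mu\kappa(p,\mu).$$
\end{itemize}
\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda(u)$ and $s=\mu+h$, and let $p^*$ be the point of $\cP^+$ nearest to $p$. Let $v$ be $u-p$ minus the Newtonian potential of $(f-1)\chi_{B_4}$. Then $v=u-p+O(h)$ and $-\Delta v=f\chi_\Lambda$. Consequently $|\Lambda\cap B_3|\le Ch$, and $v\ge-Ch$ in $B_3$. Since $\Delta(u-p^*)^+\ge-h$, we also have $v\le Cs$ in $B_3$.

(a) On $\Lambda\cap B_1$ we get $p\le Ch$, so $\sum m_i^+x_i^2\le Cs$. Thus $\Lambda\cap B_1$ lies in a fixed dilate of $R(p,s)$. Choose $0\le\varphi\in W^{1,2}_0(B_2)$ with $\varphi\ge1$ on $\Lambda\cap B_1$ and $\int|\nabla\varphi|^2\le C\kappa(p,s)$. Let $U$ be the Green potential of $f\chi_{\Lambda\cap B_1}$ in $B_2$, and let $m:=\int_{\Lambda\cap B_1}f$. The maximum principle gives $U\le v+Ch\le Cs$, so $\int|\nabla U|^2\le Csm$. Therefore
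$$m\le\int\nabla U\cdot\nabla\varphi\le C\big(sm\,\kappa(p,s)\big)^{1/2},$$
which proves (a).

(b) Write $\kappa=\kappa(p,\mu)$. The upper bound follows from (a) and \eqref{doub}. Let $V$ be the Green potential of $f\chi_\Lambda$ in $B_{1/2}$. The harmonic function $v-V$ lies between $-Ch$ and $v$. So its $L^1$ norm is at most $Ch$, and $|v-V|\le Ch$ in $B_{1/4}$. For a small universal $c'$, the box $\frac18e_1+c'R(p,\mu)$ lies in $B_{1/4}$, and $p\le-c\mu$ on it. As $u\ge0$, we get $V\ge c\mu-Ch\ge c\mu/2$ on this box if $K_0$ is large. Hence
\begin{equation}\label{energy}
\int_{\Lambda\cap B_{1/2}}fV=\int|\nabla V|^2\ge c\mu^2\kappa .
\end{equation}
Since $V\le v+Ch\le C\mu$, the lower bound follows.

(c) By Lemma \ref{proj},
$$\langle p(Su)-p,q\rangle=\int_{\Lambda\cap B_1}\psi q\quad\text{for all }q\in\cQ,$$
so the first inequality follows from (b). Now take $q=p^*-p$. On $\Lambda$ we have $q\ge-p=v$. Moreover $v+Ch\ge0$ in $B_1$, and $v+Ch\ge V$ in $B_{1/2}$. By \eqref{energy},
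$$\langle p(Su)-p,p^*-p\rangle\ge c\mu^2\kappa-Ch\mu\kappa .$$
Parts (a) and (b) give $\|p(Su)-p\|^2\le Ch\mu\kappa$. Thus, if $K_0$ is large,
$$\mu(Su)^2\le\|p(Su)-p^*\|^2\le\mu^2-2c\mu^2\kappa+Ch\mu\kappa\le\mu^2(1-c\kappa). \qedhere$$
\end{proof}

When the box is close to a piece of a hyperplane, its capacity is not small, and we use a different approximation.

\begin{lemma}[Approximation by a Thin Solution]\label{thinapp}
Let $u$ be a model solution in $B_2$, and put $U:=u-\frac12x_n^2$ and $z:=\|U\|_{L^1(B_2)}$. There is a thin solution $V$ in $B_{3/2}$ with $|U-V|\le Cz^2$.
\end{lemma}

\begin{proof}
The function $U$ is superharmonic, and it is nonnegative on $\{x_n=0\}$. So $U^-$ is subharmonic and vanishes on this plane, and hence $U^-\le Cz|x_n|$ in $\overline{B_{3/2}}$. On $\Lambda(u)$ we have $U^-=\frac12x_n^2$, so $|x_n|\le Cz$ on $\Lambda(u)\cap B_{3/2}$.

Let $V$ be the thin solution in $B_{3/2}$ with boundary values $U$. Then $V\le U$ by comparison. The maximum principle in each half ball gives $V\ge-Cz|x_n|$, and so $U-V\le Cz^2$ on $\Lambda(u)$. Outside $\Lambda(u)$ the function $U-V$ is subharmonic, and it vanishes on $\partial B_{3/2}$. So the same bound holds everywhere.
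\end{proof}

\section{Regularity of the Free Boundary}

We begin with three lemmas about chains. Their constants do not depend on the choice of $c_0\in(0,1]$. The first is a version of the qualitative alternative of \cite{BT}. Since $\cH$ is compact and disjoint from $\cP$, we can fix $c_1>0$ so that
\begin{equation}\label{sep}
d(u)\le c_1\quad\text{implies}\quad h(u)\ge c_1 .
\end{equation}

\begin{lemma}[Qualitative Alternative]\label{qual}
Given $\eps,\eps'>0$, there are an integer $L\ge1$ and an $\eps_*>0$ such that in any chain, if $\sigma_k+2^{-k}\le\eps_*$ and $h_k\ge\eps$, then $d_j\le\eps'$ for all $j\ge k+L$.
\end{lemma}

\begin{proof}
We may assume that $\eps,\eps'\le c_1$. By \eqref{sep} and iteration, it is then enough to treat $k+L\le j\le k+2L$.

Let $\mathcal G$ be the set of model solutions $U$ on $\R^n$ with $U\le M|x|^2$, $0\in\partial\{U>0\}$, and $h(U)\ge\eps$. There is an $R\ge1$ such that $|\Lambda(U)\cap B_R|\ge1/R$ for all $U\in\mathcal G$. Otherwise some limit would have $\Delta U\equiv1$, and Liouville's theorem would put it in $\cP$, although its excess is at least $\eps$. By convexity, $|\Lambda(U)\cap B_r|\ge R^{-n-1}r^n$ for $r\le R$. Now let $U_i\in\mathcal G$ and $j_i\to\infty$. By Theorem \ref{model}(c), any limit of $S^{j_i}U_i$ vanishes on one side of a hyperplane through $0$ and has Laplacian $1$ on the other side. Such a limit belongs to $\cH$. So there is an $L$ with $d(S^jU)\le\eps'/2$ for all $j\ge L$ and $U\in\mathcal G$.

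If no $\eps_*$ works for this $L$, take counterexamples with $\sigma_k\to0$ and $k\to\infty$. For each fixed $j\in\mathbb Z$ we have $\sigma_{k+j}\to0$. By properties 2 and 3 of a chain, along a subsequence $u_{k+j}\to S^jU$ uniformly in $B_4$ for every $j\in\mathbb Z$, with one $U\in\mathcal G$. This contradicts the choice of $L$.
\end{proof}

\begin{lemma}[Decay Near a Half-Space Solution]\label{reg}
There is a universal $\eps_1>0$ such that if a chain has $\sigma_K\le1/4$ and $d_k\le\eps_1$ for all $k\ge K$, then $d_k\le C(\sigma_k+2^{K-k})$ for all $k\ge K$.
\end{lemma}

\begin{proof}
We first show that a model solution $u$ with small $d:=d(u)$ satisfies
\begin{equation}\label{conv}
\tfrac52\,d(S^3u)\le d(S^2u)+d(S^4u)+Cd^{3/2}.
\end{equation}
Rotate so that $Z:=u-H_{e_n}$ has $\|Z\|=d$. By \eqref{kato}, $|Z|\le Cd$ in $B_{7/8}$. Let $s:=C\sqrt d$ with $C$ large. In $B_{3/4}$ we have $u>0$ where $x_n\ge s$, and by nondegeneracy $u=0$ where $x_n\le-s$. Since $|Z|$ is subharmonic, $|Z|\le Cd(x_n+s)_+$ in $B_{2/3}$. Thus $Z(\cdot+se_n)$ is harmonic in the upper half ball $B_{1/2}^+$, and it is $O(d^{3/2})$ on the flat part of the boundary. Let $\varphi$ be harmonic in $B_{1/2}^+$, with the same values on the curved part and with zero values on the flat part. Extend $\varphi$ by odd reflection. Then $|\nabla\varphi|\le Cd$ in $B_{1/3}$, and therefore
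$$Z=\varphi\,\chi_{\{x_n>0\}}+O(d^{3/2})\quad\text{in }B_{1/4}.$$
Expand $\varphi=\sum\varphi_m$ into homogeneous harmonic polynomials. These are odd in $x_n$, so they are orthogonal in $L^2(B_1^+)$. Since $H_\nu=H_{e_n}+(x_n)_+\,\nu'\cdot x'+O(|\nu-e_n|^2)$, the tangent space of $\cH$ at $H_{e_n}$ consists exactly of the possible terms $\varphi_2\chi_{\{x_n>0\}}$. With $\tilde\varphi:=\varphi-\varphi_2$ we conclude that
$$d(S^ju)=\|S^j\tilde\varphi\|_{L^2(B_1^+)}+O(d^{3/2})\quad\text{for }j=2,3,4 .$$
The operator $S+S^{-1}$ multiplies $\varphi_m$ by $2^{2-m}+2^{m-2}$, which is at least $5/2$ when $m\ne2$. So \eqref{conv} follows from the triangle inequality.

For the chain, \eqref{conv} gives
$$\tfrac52d_k-d_{k-1}-d_{k+1}\le C\big(\sigma_k+d_{k-3}^{3/2}\big)\quad\text{for }k\ge K+3 .$$
The difference operator on the left has fundamental solution $\frac232^{-|k|}$, and it obeys the maximum principle for bounded sequences. Hence
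\begin{equation}\label{green}
d_k\le C2^{K-k}+C\sum_{j\ge K}2^{-|k-j|}\big(\sigma_j+d_j^{3/2}\big)\quad\text{for }k\ge K .
\end{equation}
Let $\beta:=\max\{\alpha,3/4\}$. Since $\sigma_K\le1/4$, we have $\sigma_j\le2^\beta\sigma_{j+1}$ for $j\ge K$, and so $\sum_{j\ge K}2^{-|k-j|}\sigma_j\le C\sigma_k$. The same convolution bound holds for $g_k:=\sigma_k+2^{\beta(K-k)}+\eps$ with any $\eps>0$. By \eqref{green}, the finite number $X:=\sup_{k\ge K}d_k/g_k$ satisfies $X\le C+C\sqrt{\eps_1}X$. So $X\le C$ if $\eps_1$ is small. Letting $\eps\to0$ we obtain $d_j^{3/2}\le C(\sigma_j+2^{9(K-j)/8})$. A second use of \eqref{green} finishes the proof.
\end{proof}

\begin{lemma}[Growth at Frequency $3/2$]\label{escape}
There are universal $\eps_2>0$ and $\eps_0\in(0,c_1)$ for which the following holds. In a chain, put $z_j:=\|u_j-\frac12x_n^2\|$. Suppose that
$$z_k\le\eps_2,\qquad\sigma_k\le\eps_2z_k,\qquad z_{j+1}^2\ge1.9\,z_j^2\ \text{ for }j=k,k+1 .$$
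Then there is a $J\ge k$ with $h_J>\eps_0$ and $2^{(J-k)/2}z_k\le C$.
\end{lemma}

\begin{proof}
Let $J\le\infty$ be the first index after $k$ with $z_J>\eps_2$, and put
$$t_j:=\Big(1-\frac{z_{j+1}^2}{2z_j^2}\Big)^+ .$$
We claim that $t_j\le1/20$ for $k\le j\le J$. This is assumed for $j=k,k+1$. Suppose that it holds up to $j$, where $k+1\le j<J$. Then $z_k\le z_{j-1}\le z_j$ and $\sigma_k\le\eps_2z_j$. So property 2 of a chain bounds $z_{j+1}$, $z_{j+2}$, and $\|u_j-\frac12x_n^2\|_{L^1(B_2)}$ by $Cz_j$. Lemma \ref{thinapp} gives a thin solution $V$ with
$$z_{j+l}=\|S^lV\|+O(z_j^2+\sigma_k)\quad\text{for }l=0,1,2 .$$
By Corollary \ref{three},
$$\tfrac12z_{j+1}^2-\tfrac14z_{j+2}^2\le2^{-1/2}t_jz_j^2+Cz_j(z_j^2+\sigma_k).$$
Dividing by $\frac12z_{j+1}^2\ge\frac{19}{20}z_j^2$ we get
\begin{equation}\label{trec}
t_{j+1}\le\tfrac34t_j+C(z_j+\sigma_k/z_j).
\end{equation}
The last term is at most $2C\eps_2$, so the claim follows if $\eps_2$ is small.

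In particular $z_{j+1}\ge1.3\,z_j$ for $k\le j\le J$. So $J$ is finite, and the last terms in \eqref{trec} have a bounded sum. Thus $\sum_{k\le j\le J}t_j\le C$, and
$$C\ge z_J^2\ge2^{J-k}z_k^2\prod_{k\le j<J}(1-t_j)\ge c\,2^{J-k}z_k^2 .$$
Finally, \eqref{step} gives $0.3\,\eps_2\le z_{J+1}-z_J\le C(h_J+\eps_2^2)$. For small $\eps_2$ this yields $h_J\ge c\eps_2$, and we choose $\eps_0<\min\{c\eps_2,c_1\}$.
\end{proof}

\begin{definition}[Transition Index]
Let $L$ and $\eps_*\le1/4$ be given by Lemma \ref{qual} for $\eps=\eps_0$ and $\eps'=\eps_1$. The \emph{transition index} of a chain is the first $N$ with $\sigma_N+2^{-N}\le\eps_*$ and $h_N>\eps_0$. If there is none, then $N:=\infty$.
\end{definition}

If $N<\infty$, then Lemmas \ref{qual} and \ref{reg} give
\begin{equation}\label{after}
d_k\le C(\sigma_k+2^{N-k})\quad\text{for all }k\ge0 .
\end{equation}
(For $k<N+L$ this only says that $d_k$ is bounded.) Our main estimate concerns the indices before $N$.

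\begin{theorem}[Decay of the Excess]\label{decay}
There are universal $c_0\in(0,1]$ and $C$ such that every chain satisfies
$$h_k\le C\big(\sigma_k+2^{(k-N)/2}\big)\quad\text{for all }k\ge0 .$$
\end{theorem}

\begin{proof}
It is enough to prove this when $N$ is any finite integer not exceeding the transition index. Put $g_j:=\sigma_j+2^{(j-N)/2}$. The $h_j$ are bounded, so $h_j/g_j$ attains its maximum at some index $k$. If the theorem is false, then there is a sequence of chains, with $c_0\to0$ if $n=3$, along which $h_k/g_k\to\infty$. We suppress the index of this sequence and pass to subsequences freely. Constants may now depend on the sequence, but not on its individual terms. Write $h$, $p$, $\mu$ for $h_k$, $p_k$, $\mu_k$. We have
\begin{equation}\label{worst}
h_j\le h\,g_j/g_k\ \text{ for all }j,\qquad\sigma_k/h\to0,\qquad2^{(N-k)/2}h\to\infty .
\end{equation}
In particular $\sigma_k\to0$ and $N-k\to\infty$. Property 4 and \eqref{step} give $h_k\le C^{k+1}\sigma_k$, so $k\to\infty$. Also $h\to0$. Otherwise Lemma \ref{qual} and \eqref{sep} would give $h_j\ge c_1>\eps_0$ within a bounded number of steps after $k$, which contradicts $N-k\to\infty$.

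\emph{Step 1: The blowup is not harmonic.} For fixed $j\ge0$ we have $g_{k+j}/g_k\le2^{j/2}$ and $\limsup g_{k-j}/g_k\le2^{\alpha j}$. (For $n\ge3$ we use here that $\gamma(s)\to0$ as $s\to0$.) By \eqref{step} and \eqref{worst}, for each $j\in\mathbb Z$ the superharmonic functions
$$v_j:=(u_{k+j}-p)/h$$
are bounded in $L^1(B_4)$, and hence compact in $L^1(B_2)$. Moreover $v_{j+1}-Sv_j\to0$ uniformly. So there is a superharmonic $v$ on $\R^n$ with $v_j\to S^jv$ in $L^1(B_4)$ for every $j\in\mathbb Z$. We have $\Pi v=0$ and $\|v\|_{L^1(B_4)}=1$, and so $v\notin\cQ$. Summing \eqref{step} gives
\begin{equation}\label{vgrowth}
\|S^jv\|_{L^1(B_4)}\le C2^{j/2},\qquad\|S^{-j}v\|_{L^1(B_4)}\le Cj2^{\alpha j}\qquad\text{for }j\ge1 .
\end{equation}
A harmonic function with these bounds belongs to $\cQ$. Therefore $\Delta v\ne0$, and for some fixed $j$ the measure $-\Delta S^jv$ charges $B_1$. It follows that $|\Lambda(u_{k+j})\cap B_1|\ge ch$. By Lemma \ref{caplem}(a) and \eqref{doub},
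\begin{equation}\label{mass}
h\le C(\mu+h)\,\kappa(p,\mu+h).
\end{equation}

\emph{Step 2: The case where $\mu/h$ is bounded.} Here \eqref{mass} gives $\kappa(p,\mu+h)\ge c$, so the box cannot have two sides tending to zero. Thus $-Ch\le m_1\le m_{n-1}\le Ch$. After rotating each chain we may assume that $(p-\frac12x_n^2)/h\to q\in\cQ$. By Lemma \ref{thinapp}, $V:=v+q$ is an entire thin solution, and $(u_{k+j}-\frac12x_n^2)/h\to S^jV$ uniformly in $B_1$ for each $j$.

The function $V$ also satisfies \eqref{vgrowth}. So its frequency has $\mathcal N(0+)\ge3/2$ and $\mathcal N(\infty)\le2+\alpha$. By Theorem \ref{thinfacts}, $\mathcal N(\infty)\le2$, and $\mathcal N(0+)$ is $3/2$ or $2$. If it were $2$, then $V$ would be homogeneous of degree $2$, and we would have $v\in\cQ$. So $\mathcal N(0+)=3/2$, and
$$\|S^{j+1}V\|^2\big/\|S^jV\|^2\to2\quad\text{as }j\to\infty .$$
For a large fixed $j$, Lemma \ref{escape} therefore applies at the index $k+j$ for all late terms of the sequence. It gives a $J\ge k$ with $h_J>\eps_0$ and $2^{(J-k)/2}h\le C$. Then $N\le J$, which contradicts \eqref{worst}.

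\emph{Step 3: The case where $\mu/h\to\infty$.} Put $\kappa:=\kappa(p,\mu)$. By \eqref{mass}, \eqref{doub}, and Lemma \ref{caplem},
\begin{equation}\label{hmk}
ch\le\mu\kappa\le Ch ,
\end{equation}
and so $\kappa\to0$. The box $R(p,\mu)$ has one side of length $2$, and all its sides have length at least $c\sqrt\mu$. If $n=2$, this contradicts \eqref{tube}. If $n\ge3$, then $\mu\to0$, and we claim that
\begin{equation}\label{slow}
\gamma(4\sigma_k)/\kappa\to0 .
\end{equation}
For $n=3$, \eqref{tube} gives $\gamma(4\sigma_k)\le\gamma(\mu)\le Cc_0\kappa$, and $c_0\to0$. For $n\ge4$ it gives $\mu\le C\kappa^{2/(n-3)}$. Hence $h\le C\kappa^{(n-1)/(n-3)}$, and \eqref{slow} follows from $\sigma_k/h\to0$.

Fix a large number $A$, and put $k':=\max\{0,k-\lceil A/\kappa\rceil\}$. We take terms far enough along the sequence, depending on $A$. The constants below do not depend on $A$. By \eqref{slow}, property 1, and downward induction on $j$,
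$$\sigma_j\le2^{(k-j)\gamma(4\sigma_k)}\sigma_k\le2\sigma_k\quad\text{for }k'\le j\le k .$$
By \eqref{worst}, $h_j\le2h$ in this range. We will show, on the contrary, that the excess grows as we go back from $k$ to $k'$. Put $\kappa_j:=\kappa(p_j,\mu_j)$. We claim that for $k'\le j\le k$,
\begin{equation}\label{back}
\|p_j-p\|\le C_0(\mu_j-\mu),\qquad\kappa_j\ge c\kappa,\qquad\mu_j\ge\mu+c(k-j)\mu\kappa .
\end{equation}
Here $C_0:=4C_2/c_2$, where $C_2$ and $c_2$ are the constants of Lemma \ref{caplem}(c).

The claim is clear for $j=k$. Suppose that it holds for $j+1$. By \eqref{step}, $\|p_j-p_{j+1}\|\le Ch=o(\mu)$. So $\mu_j\ge\mu_{j+1}/2\ge\mu/2$ and $\|p_j-p\|\le(2C_0+1)\mu_j$. Now \eqref{doub} gives $\kappa_j\ge c\kappa$, with $c$ depending only on $n$ and $C_0$. By \eqref{hmk}, $\sigma_j=o(\mu_j\kappa_j)$. Also $\mu_j\ge2K_0h$. So Lemma \ref{caplem}(c) applies to $u_j$, and the error in property 2 can be absorbed:
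$$\|p_{j+1}-p_j\|\le2C_2\,\mu_j\kappa_j,\qquad\mu_j-\mu_{j+1}\ge\tfrac12c_2\,\mu_j\kappa_j .$$
These inequalities give the first and third parts of \eqref{back} for $j$, and the claim is proved.

Parts (a) and (b) of Lemma \ref{caplem}, with \eqref{back} and \eqref{hmk}, now yield
$$h_{k'}\ge c\mu_{k'}\kappa_{k'}\ge c\big(1+(k-k')\kappa\big)h .$$
If $k'>0$, then $2h\ge cAh$, which is false for large $A$. If $k'=0$, then $ch\le h_0\le M\sigma_0\le2M\sigma_k$, which contradicts \eqref{worst}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{profile}]
Take the chain of Corollary \ref{reduce}, let $N$ be its transition index, and put $\rho:=2^{-N}$. By \eqref{adm}, $\sigma(r)/r$ is nonincreasing and $\sigma(r)\ge r$. So we need only consider small $r$. Choose the largest $k$ for which the ellipsoid $r_kT_kB_{1/2}$ contains $B_r$. The two sets then have comparable measure, $2^{-k}\approx r$, and $\sigma_k\le C\sigma(r)$. Corollary \ref{reduce} and Lemma \ref{caplem}(a) give $\theta(r)\le C(\sigma_k+h_k)$, so \eqref{thin} follows from Theorem \ref{decay}.

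Let $H$ be an element of $\cH$ nearest to $u_k$. By \eqref{kato} and Corollary \ref{reduce},
$$|(\Lambda(W_k)\sd\Lambda(H))\cap B_{1/2}|\le C(\sigma_k+d_k).$$
If $N<\infty$, then \eqref{after} gives \eqref{flat} with $\Sigma_r:=T_k\Lambda(H)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $C'$ be the constant of Theorem \ref{profile}. If $\theta(t)\ge\eps\ge2C'\sigma(t)$, then \eqref{thin} gives $\rho\ge(\eps/2C')^2t$. For $r\le(\eps/2C')^3t$ the right hand side of \eqref{flat} is then at most $\eps$.
\end{proof}

The alternative survives when the oscillation is small but does not vanish.

\begin{corollary}[Density Gap]
Assume \eqref{prob} and \eqref{ell}, and let $\delta:=\limsup_{r\to0}\omega(r)$. Then
$$\limsup_{r\to0}\theta(r)\le C\delta\qquad\text{or}\qquad\limsup_{r\to0}\big|\theta(r)-\tfrac12\big|\le C\delta .$$
\end{corollary}

\begin{proof}
We may assume that $\delta<1$. For $\delta'\in(\delta,1)$, the construction following Theorem \ref{main} gives an admissible $\sigma\ge\min\{\omega,1\}$ with $\sigma(0+)=\delta'$. By Theorem \ref{profile}, one of the two inequalities holds with $\delta'$ in place of $\delta$. Let $\delta'\downarrow\delta$.
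\end{proof}

\section{Counter-Examples}

We now prove Theorem \ref{sharp}. Parts (a) and (c) have explicit examples.

\begin{proof}[Proof of part (a)]
Average $\sigma(rt)$ against a smooth probability density supported in $\frac12<t<1$. This gives a smooth $\bar\sigma$ with $\sigma/2\le\bar\sigma\le\sigma$ and $r|\bar\sigma'|+r^2|\bar\sigma''|\le C\sigma$. Let $\phi(x):=\eps|x|\bar\sigma(|x|)$, let $g$ be either $|x_n|-\phi$ or $x_n+\phi$, and put $w:=\frac12g_+^2$. Then $w\in C^{1,1}$, and where $w>0$,
$$\Delta w=|\nabla g|^2+g\Delta g=1+O(\eps\sigma(|x|)).$$
Let $f:=\Delta w$ on this set, and $f:=1$ elsewhere. The zero sets are $\{|x_n|\le\phi\}$ and $\{x_n\le-\phi\}$. They have $\theta(r)\approx\eps\sigma(r)$ and $\frac12-\theta(r)\approx\eps\sigma(r)$, respectively. It remains to fix $\eps=\eps(n)$ small.
\end{proof}

\begin{proof}[Proof of part (c)]
We use the well known solution whose zero set is bounded by a parabola. Write $\sqrt{x_1+ix_2}=s+it$ with $s\ge0$, and set
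$$U:=(s-1)_+^2\Big(2t^2+2+\tfrac43(s-1)\Big).$$
Where $s>1$ we have $U_{ss}+U_{tt}=4(s^2+t^2)$, which means that $\Delta_xU=1$. So $w(x):=\rho^2U(e_1+x/\rho)$ is a model solution on $\R^n$. Its zero set $\{x_1\le-x_2^2/4\rho\}$ has the stated densities.
\end{proof}

For part (b) we use an axially symmetric singular point, as in the examples of \cite{FS}. We place the origin on the free boundary by varying the boundary data, as in \cite[Section 7]{BT}.

\begin{proof}[Proof of part (b)]
Let $n\ge3$, and put
$$P:=\frac{|x'|^2}{2(n-1)},\qquad q_0:=x_n^2-\frac{|x'|^2}{n-1},\qquad\Theta(s):=\begin{cases}s/|\log s|&\text{if }n=3,\\s^{(n-1)/2}&\text{if }n\ge4.\end{cases}$$
For a small $\eps>0$ let
$$f(x):=1+\Theta(\eps)\,\omega_0(|x|)\,q_0(x)/|x|^2 .$$
Then $a=I/f$ satisfies $|a-I|\le\omega_0(|x|)$. All estimates below are uniform in $\omega_0$.

\emph{Step 1: The solution.} Solve $\Delta w=f\chi_{\{w>0\}}$, $w\ge0$, in $B_1$ with boundary values $(P-\eps q_0+t)^+$. The solution is continuous and nondecreasing in $t$, and we take the largest $t$ for which $w(0)=0$. Nondegeneracy for the larger values of $t$ shows that $0\in\partial\{w>0\}$. By uniqueness, $w$ is radial in $x'$ and even in $x_n$.

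Since $\Delta(w-P)\le\Theta(\eps)$ and $w(0)=0$, the mean value inequality gives $t\le\eps$. If $t\le-2\eps$, then for all small $y$ the nonnegative supersolution $(1-\Theta(\eps))P(\cdot-y)$ lies above $w$ on $\partial B_1$, and hence in $B_1$. Then $w$ vanishes near $0$, which is false. So $|t|\le2\eps$. As $\Delta|w-P|\ge-\Theta(\eps)$, we get $|w-P|\le C\eps$.

Put $r_k:=2^{-k-4}$, $W_k(x):=r_k^{-2}w(r_kx)$, and $\delta_k:=\Theta(\eps)\omega_0(2^{-k})$. By symmetry $p(W_k)=P-\xi_kq_0$ for some $\xi_k\in\R$.

\emph{Step 2: The excess.} For small $s>0$ we claim that
\begin{equation}\label{stay}
h(W_k)+\delta_k\le s\quad\text{implies}\quad h(W_j)\le Cs\ \text{ for all }j\ge k .
\end{equation}
Indeed, by Theorem \ref{stab} the functions $W_j$ with $j\ge k$ are within $Cs$ of a chain with constant weights $s$. Even functions lie at a fixed positive distance from $\cH$, so by \eqref{after} this chain has $N=\infty$. Theorem \ref{decay} now gives \eqref{stay}. In particular $h(W_j)\le C\eps$ for all $j$. With Lemma \ref{caplem}(a) and the bound $|w-P|\le C\eps$, this shows that $\theta\le1/4$ at all radii. Since $W_j\ge0$, it also shows that $\sup_j\xi_j^+\to0$ as $\eps\to0$.

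Next suppose that $s\to0$ along a sequence, with $\|W_k-P\|_{L^1(B_4)}=O(s)$ and $\delta_k=o(s)$. Then $|W_k-P|=O(s)$ in $B_3$, so there the zero set lies within $O(\sqrt s)$ of the $x_n$-axis. A subsequence of $(W_k-p(W_k))/s$ converges in $L^1(B_3)$ to a bounded function $\varphi$ which is harmonic off the axis. The axis is removable, so $\varphi$ is harmonic in $B_3$. We have $\Pi\varphi=0$, and by \eqref{stay} the functions $S^j\varphi$ stay bounded as $j\to\infty$. Hence $\varphi=O(|x|^3)$. It follows that for a universal integer $L'$,
\begin{equation}\label{improve}
h(W_{k+L'})\le\tfrac14h(W_k)+o(s).
\end{equation}
In the same way, as $\eps\to0$ every limit of $(w-P)/\eps$ is harmonic in $B_1$. Its boundary values show that it equals $-q_0$ plus a constant, and \eqref{stay} forces the constant to vanish. So
\begin{equation}\label{start}
\xi_0=\eps+o(\eps),\qquad h(W_0)=o(\eps).
\end{equation}

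\emph{Step 3: The negative eigenvalue.} Suppose that $\xi_j>0$, and that $h(W_j)+\delta_j$ is at most a small universal multiple of $\xi_j$. Lemma \ref{caplem}(b) and \eqref{tube} give
\begin{equation}\label{meas}
|\Lambda(W_j)\cap B_1|\approx\Theta(\xi_j).
\end{equation}
We apply Lemma \ref{proj} to $W_j-P$ and $q_0$. Since $(f-1)q_0\ge0$, we get
\begin{equation}\label{xirec}
\xi_{j+1}\ge\xi_j-K\Theta(\xi_j)+c\,\delta_{j+6}
\end{equation}
with universal $K$ and $c$. Define
$$y_0:=\eps/2,\qquad y_{j+1}:=y_j-K\Theta(y_j)+c\,\delta_{j+6},$$
after enlarging $K$ so that $y_1\le y_0$. The map $y\mapsto y-K\Theta(y)$ is increasing for small $y$, and $\delta_j$ is nonincreasing. By induction $y_j/2\le y_{j+1}\le y_j$. So $c\,\delta_{j+6}\le K\Theta(y_j)$, and hence $\delta_j\le C\Theta(y_j)$ for all $j$.

Fix a small universal $\vartheta>0$, and then take $\eps$ small. We claim that
$$\xi_k\ge y_k\quad\text{and}\quad h(W_k)\le\vartheta\xi_k\quad\text{for every multiple $k$ of $L'$}.$$
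For $k=0$ this is \eqref{start}. Suppose that it holds for $k$. Then $\delta_k\le C\Theta(\xi_k)=o(\xi_k)$, and \eqref{Sh} gives $h(W_j)+|\xi_j-\xi_k|\le C\vartheta\xi_k$ for $k\le j\le k+L'$. So \eqref{meas} and \eqref{xirec} hold for these $j$, and monotonicity gives $\xi_j\ge y_j$ for them. By \eqref{improve} with $s=\xi_k$, we also have $h(W_{k+L'})\le\vartheta\xi_{k+L'}$. This proves the claim, and it shows that $\theta(r_j)\ge c\,\Theta(y_j)$ for all $j$.

\emph{Step 4: The majorant.} Give $\sigma$ the value $C_3\Theta(y_j)/\Theta(\eps)$ at $r=2^{-j}$, interpolate $\log\sigma$ linearly in $\log r$, and then truncate at $1$. If $C_3$ is large, then $\sigma(1)=1$ and $\sigma\ge\omega_0$, because $\delta_j\le C\Theta(y_{j+1})$. For $2^{-j-1}<r<2^{-j}$ with $\sigma(r)<1$ we have
$$0\le r\sigma'/\sigma\le C\log(y_j/y_{j+1})\le C\,\Theta(y_j)/y_j .$$
If $n\ge4$, then the right hand side equals $C\gamma(\Theta(y_j))$, and this is at most $\gamma(\sigma(r))$ for small $\eps$. If $n=3$, then it equals $C/|\log y_j|$, and this is at most $C/(1+|\log\sigma(r)|)$. So $\sigma$ is admissible in the sense stated in part (b). We now fix $\eps=\eps(n)$. Step 3 then gives $\theta(r)\ge c\sigma(r)$ for all $r$.
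\end{proof}

\end{document}
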